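\documentclass[11pt,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newenvironment{Proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}
\newcommand{\whp}{\emph{whp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tG}{\widetilde G}
\newcommand{\cC}{{\cal C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Po}{{\rm Po}}
\newcommand{\del}{{\rm del}}

\title{On the random $k$-colorable process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Scan the edges of $K_n$ in a uniformly random order, and keep an edge whenever the graph kept so far remains $k$-colorable. This process ends with a complete $k$-partite graph. In their study of the random satisfiable process, Krivelevich, Sudakov and Vilenchik asked how many edges the final graph has, and predicted that its parts are asymptotically equal. The case $k=2$ goes back to Erd\H{o}s, Suen and Winkler. To our knowledge no case with $k\ge3$ was known.

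We confirm the prediction for every sufficiently large fixed $k$: with high probability each part has $(1+o(1))n/k$ vertices. Most of the partition is decided at the $k$-colorability threshold, but our proof does not locate that threshold. We show instead that the final color of almost every vertex has a local certificate. We then transfer these certificates to a model whose edges carry random permutations of the colors, where symmetry rules out an imbalance.
\end{abstract}

\section{Introduction}

A simple way to produce a random object with a prescribed property is to offer its elements in random order and refuse those that would destroy the property. Such constrained processes have been studied for bounded degrees \cite{RW}, triangle-freeness \cite{ESW,Boh}, planarity \cite{GSST} and bounded matching number \cite{KKLS}. The first question about any of them is what the final object looks like.

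Krivelevich, Sudakov and Vilenchik \cite{KSV} brought these processes to constraint satisfaction, the property being satisfiability of a formula or $k$-colorability of a graph. Here a refusal depends on the whole solution space. The first one occurs at the satisfiability or colorability threshold, and the few solutions that survive there govern all that follows.

\subsection{Our Contribution}

The \emph{$k$-colorable process} scans the edges of $K_n$ in a uniformly random order. It starts from the empty graph, and accepts an edge if the accepted graph stays $k$-colorable. For $n\ge k$ the final graph is complete $k$-partite. Section 6 of \cite{KSV} asks for its typical number of edges and predicts about $\binom k2(n/k)^2$, the value for a balanced partition. We prove this for large $k$. As usual, \whp\ means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
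There is $k_0$ such that, for every fixed $k\ge k_0$, \whp\ every part of the final graph of the $k$-colorable process has $(1+o(1))n/k$ vertices.
\end{theorem}

\begin{corollary}
Let $k\ge k_0$ be fixed, $m\le\binom n2$ and $m/n\to\infty$. Then \whp\ the process accepts $(1-1/k+o(1))m$ of the first $m$ edges. In particular, \whp\ the final graph has $(1+o(1))\binom k2(n/k)^2$ edges.
\end{corollary}

Indeed, the accepted edges are those that cross the final partition. By Hoeffding's inequality and a union bound, \whp\ every partition into $k$ parts is crossed by its expected share of the first $m$ edges, up to $O(\sqrt{mn})$.

\begin{remark}
It is not true that all colorings of the graph at the threshold are balanced. A linear number of its vertices are isolated, and they may all get the same color. A first moment bound (Lemma \ref{lem:apriori}) only controls the parts up to a relative error that does not vanish with $n$. Theorem \ref{thm:main} depends on which coloring the process selects.
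\end{remark}

\begin{remark}
We make no attempt to optimize $k_0$. The cases $3\le k<k_0$ are not settled here.
\end{remark}

\subsection{Related Work and Techniques}

Erd\H{o}s, Suen and Winkler \cite{ESW} treated $k=2$. That case is special, since a connected bipartite graph has only one bipartition. For $k\ge3$, the results of \cite{KSV} concern densities that are a large multiple of the threshold, and do not determine the sizes of the parts.

Our proof has three ingredients. The first is a correlation inequality: conditioned on its final partition, the process dominates the planted model (Lemma \ref{lem:harris}). We use it to show that the final color of almost every vertex is forced by a bounded neighborhood. The cores involved, and the expansion arguments that freeze them, follow \cite{AK,AC,KSV}.

The second is the \emph{twisted} model of Krzakala and Zdeborov\'a \cite{KZ} and Dani, Moore and Olson \cite{DMO}, in which every edge carries a random permutation of the colors. We mark a sparse set of vertices and twist all edges outside their neighborhoods. By the interpolation method \cite{FL,BGT}, this can only help a coloring with a prescribed behavior at the marks to exist. Zakharov \cite{Zak} used such a comparison between hypergraph $2$-coloring and NAE-SAT.

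The third is a bound on the number of clusters of twisted colorings. Just below the threshold there are too few of them for one to correlate with random colors placed at the marks.

We also need that twisting does not raise the threshold, as predicted in \cite{KZ,DMO}. For us this is a tool (Proposition \ref{prop:thr}), and we include a full proof. Its second half adapts ideas from the recent work on the satisfiability conjecture: the replacement of a short clause by ordinary clauses \cite{Car,OAI1}, and estimates for deleting variables \cite{OAI2}.

\subsection{Paper's Structure}

Section \ref{sec:prop} sets up both models and states four propositions. Section \ref{sec:main} derives Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec:cert}--\ref{sec:thr}, and Section \ref{sec:disc} lists open problems.

Throughout, $k$ is fixed and large, $V=[n]$, and
\[
t_0=2k\ln k-\ln k-2,\qquad \eta=k^{-0.95},\qquad \ell=256 .
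\]
The letter $C$ denotes constants that depend only on $k$.

\section{Properties of the Process and of the Twisted Model}\label{sec:prop}

\subsection{Preliminaries}

Let each ordered pair of distinct vertices arrive at the times of an independent Poisson process of rate $1/(2n)$. Let $G_t$ be the multigraph of arrivals up to time $t$; its average degree is about $t$. First arrivals order the edges of $K_n$ uniformly, and repeated arrivals do not affect the process.

A \emph{coloring} is any map $\sigma:V\to[k]$. It \emph{violates} its monochromatic edges. We say that $\sigma$ \emph{beats} $\sigma'$ if the earliest edge violated by exactly one of them is violated by $\sigma'$. This totally orders the partitions of $V$ into at most $k$ classes. Let $\sigma^*$ be the top partition, with its classes labeled uniformly at random.

\begin{lemma}
The process rejects exactly the edges violated by $\sigma^*$.
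\end{lemma}
\begin{Proof}
Suppose this holds before the edge $e$ arrives. If $\sigma^*$ satisfies $e$, then $e$ is accepted. If $\sigma^*$ violates $e$ and $e$ is accepted, then a proper coloring of the accepted graph beats $\sigma^*$, which is impossible.
\end{Proof}

Coja-Oghlan and Vilenchik \cite{CV} proved that $G(n,d/n)$ is \whp\ $k$-colorable if $d<2k\ln k-\ln k-2\ln2-\eps_k$, where $\eps_k\to0$ as $k\to\infty$. So $G_{t_0}$ is \whp\ $k$-colorable.

\begin{lemma}\label{lem:apriori}
\emph{Whp} $\sigma^*$ is proper on $G_{t_0}$, and each of its classes has at least $0.99n/k$ vertices.
\end{lemma}
\begin{Proof}
Condition on the number $M=t_0n/2+o(n)$ of edges. If a coloring has a smaller class, its squared class densities sum to at least $1/k+10^{-4}k^{-2}$. The expected number of such proper colorings is therefore at most $k^n(1-1/k-10^{-4}k^{-2}+o(1))^M$. This is $o(1)$, because $\ln k+\frac{t_0}2\ln(1-1/k)=O(1/k)$, while $t_0/(2k^2)$ is of order $(\ln k)/k$.
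\end{Proof}

\subsection{The Domination Property}

\begin{lemma}\label{lem:harris}
Fix a coloring $\sigma$ and a set $\Pi$ of pairs. Let $A$ be an event determined by the arrivals on $\Pi$. Let $B$ be a decreasing event determined by the arrivals on $\sigma$-bichromatic pairs outside $\Pi$. Then
\[
\Pr[A,\ B,\ \sigma^*=\sigma]\le\Pr[A,\ \sigma^*=\sigma]\cdot\Pr[B].
\]
\end{lemma}
\begin{Proof}
If $\sigma$ beats $\sigma'$, it still does so after we add an arrival that $\sigma$ satisfies. Hence the event that $\sigma$ gives the top partition is increasing in the $\sigma$-bichromatic arrivals. Condition on the arrivals on $\Pi$ and on monochromatic pairs. Now apply the Harris inequality for Poisson processes \cite[Chapter 20]{LP}, by which an increasing and a decreasing event are negatively correlated.
\end{Proof}

\subsection{The Twisted Model}

In a \emph{labeled} graph each edge $(u,v)$ carries a permutation $\pi\in S_k$, and $\sigma$ violates the edge if $\sigma_v=\pi(\sigma_u)$. An ordinary graph has identity labels. The \emph{twisted} graph $\tG_t$ is $G_t$ with independent uniform labels.

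A \emph{point} is a pair $(v,c)\in V\times[k]$. The \emph{lift} of a labeled graph is the multigraph on the points in which each edge $(u,v)$ with label $\pi$ joins $(u,c)$ to $(v,\pi(c))$, for all $c$. We identify a coloring with its $n$ points, so it is proper exactly when it is independent in the lift. Renaming the colors at each vertex $v$ by a permutation $g_v$ changes the label $\pi$ of $(u,v)$ to $g_v\pi g_u^{-1}$, and leaves the lift unchanged up to isomorphism.

\begin{lemma}\label{lem:twist}
Fix $V'\subseteq V$ and a set $\cS$ of colorings. Let $p$ be the probability that some member of $\cS$ is proper on $G_t[V']$, and let $\tilde p$ be the same probability for $\tG_t[V']$. Then $\tilde p\ge e^{-t/2}p$.
\end{lemma}
\begin{Proof}
Add loops at rate $1/(2n)$ per vertex, so that the edges have independent uniform endpoints in $V'$. There are no loops with probability at least $e^{-t/2}$, and deleting loops only helps. So it suffices to show that giving one edge a uniform label cannot decrease the probability of success.

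Condition on all other edges, and let $\cS'$ be the set of members of $\cS$ that satisfy them. Assume $\cS'\ne\emptyset$, and let $q$ be the law of the vector $(\sigma_u)_{\sigma\in\cS'}$ for a uniform $u\in V'$. An edge with label $\pi$ is violated by all of $\cS'$ with probability $\sum_xq(x)q(\pi x)$. By Cauchy--Schwarz this is largest for the identity.
\end{Proof}

Write $m(G)$ for the least number of violated edges in a coloring of $G$, and put
\[
d^*=\sup\{t\ge0:\ \liminf_{n\to\infty}\E\,m(\tG_t)/n=0\}.
\]
A fixed coloring violates $\Po(t(n-1)/(2k))$ edges of $\tG_t$, so a union bound gives $d^*\le2k\ln k$. One edge changes $m$ by at most one, so $m(\tG_t)$ has variance $O(n)$. Hence for each $t>d^*$ there is $c>0$ such that \whp\ $m(\tG_t)\ge cn$.

\begin{proposition}\label{prop:thr}
For every fixed $t<d^*$, the graph $G_t$ is \whp\ $k$-colorable.
\end{proposition}

\subsection{Strong Vertices and Certificates}

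The next definitions apply to $G_t$ with any labels, and are invariant under renaming colors.

\begin{definition}
Given a coloring $\sigma$, every vertex is \emph{$0$-strong}. A vertex $w$ is \emph{$(h+1)$-strong} if each point $(w,b)$ with $b\ne\sigma_w$ has at least $\ell$ edges, in the lift of $G_{t_0}$, to points $(u,\sigma_u)$ with $u$ $h$-strong.
\end{definition}

Fix a time $T\ge t_0$ and integers $r,h\ge1$. Let $B_i(v)$ be the ball of radius $i$ around $v$ in $G_T$. By comparison with a branching process, $\E|B_i(v)|^2$ is bounded in terms of $T$ and $i$ only. An edge \emph{touches} a set if it has an endpoint in it.

\begin{definition}
A coloring $\sigma$ is \emph{admissible at $v$} if
\begin{itemize}
\item it violates no edge of $G_{t_0}$ that touches $B_r(v)$, and
\item no coloring that differs from it only inside $B_r(v)$ beats it on $G_T$.
\end{itemize}
It \emph{certifies} $v$ if it is admissible at $v$ and the following holds. Whenever $\sigma'$ is admissible at $v$ and agrees with $\sigma$ on all vertices of $B_{r+1}(v)$ that are $h$-strong for $\sigma$, we have $\sigma'_v=\sigma_v$.
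\end{definition}

Whether $\sigma$ certifies $v$ depends only on $\sigma$ and on the edges of $G_T$ touching $B_{r+h}(v)$, with their times and labels.

\begin{proposition}\label{prop:cert}
For every $\eps>0$ there are $T\ge2k\ln k$ and $r$ such that, for every fixed $h$, the expected number of vertices not certified by $\sigma^*$ is at most $(\eps+o(1))n$.
\end{proposition}

\subsection{Clusters in the Twisted Model}

For a proper coloring $\sigma$ of $\tG_{t_0}$, its \emph{cluster} $\cC(\sigma)$ is the set of proper colorings of $\tG_{t_0}$ that differ from $\sigma$ on at most $\eta n$ vertices. Let $U_h(\sigma)$ be the set of vertices that are $h$-strong for some member of $\cC(\sigma)$, but do not have the same color in all members.

\begin{proposition}\label{prop:rigid}
\emph{Whp} the following hold for every proper coloring $\sigma$ of $\tG_{t_0}$.
\begin{enumerate}
\item Every proper coloring that agrees with $\sigma$ on more than $\eta n$ vertices lies in $\cC(\sigma)$.
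\item $|U_h(\sigma)|\le2^{-h}n$ for every $h$.
\end{enumerate}
\end{proposition}

Let $N_t$ be the largest size of a family of proper colorings of $\tG_t$ in which any two agree on at most $\eta n$ vertices.

\begin{proposition}\label{prop:few}
For every fixed $\eps\in(0,1)$ and $t\ge\max(0,d^*-\eps)$,
\[
\E\ln\max(N_t,1)\le(C\eps+o(1))n .
\]
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Suppose the theorem fails. Then there is $\gamma>0$ such that, for infinitely many $n$, some class of $\sigma^*$ has at least $(1/k+\gamma)n$ vertices with probability at least $\gamma$. We consider only such $n$. Class $1$ is that large with probability at least $\gamma/k$.

Put $\theta=e^{-k\ln k}\gamma/(4k)$. Take $T$ and $r$ from Proposition \ref{prop:cert}, applied with error $\gamma^2/(16k)$. We shall choose $h$, $\rho$ and $\eps$, in this order. Let
\[
R=r+h+1,\qquad d=\max(t_0,d^*-\eps)\le 2k\ln k\le T .
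\]
By Proposition \ref{prop:thr} and Lemma \ref{lem:apriori}, $\sigma^*$ is \whp\ proper on $G_d$.

\medskip\noindent\textbf{Step 1: marks.}
Mark each vertex independently with probability $\rho$. Let $V^\circ$ be the union of the balls $B_{R-1}(v)$ over all marks $v$. Let $F$ consist of the edges of $G_T$ touching $V^\circ$.

We claim that if $\rho$ is small, then $F$ is a forest with probability at least $1-\gamma/(4k)$, uniformly in $n$. Every vertex of $F$ is joined to a mark by a path in $F$ of length at most $R$. Consider a shortest cycle of $F$, of length $L\ge2$. Distances along it equal distances in $F$. It therefore has $J=\max(1,\lfloor L/(2R+1)\rfloor)$ vertices whose paths to marks are disjoint. Keep the part of each path after its last visit to the cycle. We obtain a cycle with $J$ disjoint pendant paths, each of length between $0$ and $R$ and ending at a mark. The expected number of such configurations in $G_T$ is at most
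\[
\sum_{L\ge2}(2T)^L\bigl(\rho(R+1)T^R\bigr)^{J}.
\]
As $L\le(4R+2)J$, this tends to $0$ with $\rho$, proving the claim.

Let ${\cal E}$ be the event that $F$ is a forest and that some proper coloring of $G_d$ certifies, and gives color $1$ to, at least $(1/k+\gamma/2)\rho n$ marks. By Markov's inequality, with probability at least $3\gamma/(4k)-o(1)$ the coloring $\sigma^*$ certifies at least $(1/k+3\gamma/4)n$ vertices of color $1$. The marks are independent of $\sigma^*$ and of the graph. Hence $\Pr[{\cal E}]\ge\gamma/(4k)$ for large $n$.

\medskip\noindent\textbf{Step 2: twisting.}
Reveal the marks, and reveal $F$ by breadth-first search. The remaining edges of $G_T$ form a fresh Poisson process on $V\setminus V^\circ$. They have no influence on which marks a given coloring certifies. Give them independent uniform labels, and keep identity labels on $F$. By Lemma \ref{lem:twist}, in this labeled graph
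\begin{equation}\label{eq:lower}
\Pr[{\cal E}]\ge e^{-d/2}\gamma/(4k)\ge\theta .
\end{equation}

Now rename the colors by independent uniform permutations $g_v$. Color $1$ at $v$ becomes the \emph{target} color $c_v=g_v(1)$. Call a mark \emph{lonely} if there is no other mark within distance $2R$ in $G_T$. A lonely mark is the only mark in its component of $F$.

Suppose $F$ is a forest, and choose a root in each component. The permutations on a component correspond bijectively to its new edge labels together with the permutation at its root. So, given the unlabeled graph and the marks, all edge labels and the targets of the lonely marks are independent and uniform.

It is therefore enough to work with $\tG_T$, independent marks, and independent uniform targets $(c_v)_{v\in V}$. In this space $\Pr[{\cal E}]$ is at most the probability that some proper coloring $\sigma$ of $\tG_d$ satisfies
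\begin{equation}\label{eq:score}
\begin{split}
&\#\{\text{marks }v:\ \sigma\text{ certifies }v,\ \sigma_v=c_v\}\\
&\qquad+\#\{\text{non-lonely marks}\}\ \ge\ (1/k+\gamma/2)\rho n .
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 3: a union bound over clusters.}
Choose a family $\sigma^1,\dots,\sigma^N$ attaining $N=N_d$, as a function of $\tG_T$ only. Assume the conclusions of Proposition \ref{prop:rigid}. By maximality, every proper coloring of $\tG_d$ lies in some $\cC(\sigma^i)$.

Let $X_i$ be the set of vertices within distance $r+1$ of $U_h(\sigma^i)$. By Cauchy--Schwarz,
\[
|X_i|^2\le2^{-h}n\sum_w|B_{r+1}(w)|^2 .
\]
Choose $h$ so large that the right side is at most $(\gamma n/10)^2$ with probability at least $1-\theta/4$.

Let $v\notin X_i$, and let $\sigma,\sigma'\in\cC(\sigma^i)$ both certify $v$. They agree on the vertices of $B_{r+1}(v)$ that are $h$-strong for $\sigma$, so $\sigma_v=\sigma'_v$. Thus there is a coloring $\phi_i$, determined by $\tG_T$, such that every member of $\cC(\sigma^i)$ that certifies a vertex $v\notin X_i$ gives it color $\phi_i(v)$. For $\sigma\in\cC(\sigma^i)$, the first term of (\ref{eq:score}) is then at most
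\[
\#\{\text{marks in }X_i\}+\#\{\text{marks }v:\ c_v=\phi_i(v)\}.
\]
Given $\tG_T$, these are binomial variables with means at most $\gamma\rho n/10$ and $\rho n/k$. Their sum exceeds $(1/k+\gamma/4)\rho n$ with probability at most $2e^{-c\rho n}$, where $c=c(k,\gamma)>0$.

The expected number of non-lonely marks is at most $2RT^{2R}\rho^2n$. Choose $\rho$ as in Step 1, and so small that this number exceeds $\gamma\rho n/8$ with probability at most $\theta/4$. Finally, by Proposition \ref{prop:few} and Markov's inequality, choose $\eps$ so that $\Pr[N>e^{c\rho n/2}]\le\theta/4+o(1)$.

A union bound over $i$ shows that (\ref{eq:score}) has a solution with probability at most $3\theta/4+o(1)$. This contradicts (\ref{eq:lower}). \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:cert}}\label{sec:cert}

Fix $h$. For $t\ge t_0$, call a point $(w,b)$ with $b\ne\sigma^*_w$ \emph{$t$-open} if no edge of $G_t$ joins $w$ to a vertex that has color $b$ and is $h$-strong for $\sigma^*$. A \emph{$t$-chain} of length $s$ is a path $w_0,\dots,w_s$ in $G_{2t}$, together with $t$-open points $(w_i,b_i)$, such that for each $i<s$
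\begin{equation}\label{eq:link}
b_i=\sigma^*_{w_{i+1}}\quad\text{or}\quad b_{i+1}=\sigma^*_{w_i}.
\end{equation}

\begin{lemma}\label{lem:chain}
Fix $t\ge t_0$ and $s\ge0$, and let $p=e^{-0.9t/k}$. A given vertex starts a $t$-chain of length $s$ with probability at most $2^{-s}kp+o(1)$.
\end{lemma}
\begin{Proof}
Fix a coloring $\sigma$ whose classes have at least $0.99n/k$ vertices, a sequence of distinct vertices $w_0,\dots,w_s$, and colors $b_i\ne\sigma_{w_i}$. Call a vertex \emph{good} if it is $h$-strong for $\sigma$ in $G_{t_0}-\{w_0,\dots,w_s\}$. Let $B$ be the event that no $w_i$ has an edge in $G_t$ to a good vertex of color $b_i$. It is decreasing, and depends only on bichromatic pairs off the path. It holds whenever $\sigma^*=\sigma$ and all the points $(w_i,b_i)$ are $t$-open.

We bound $\Pr[B]$ without any conditioning. Keep $\lceil0.99n/k\rceil$ vertices of each class. The bichromatic neighborhood of a vertex in $G_{t_0}$ converges to a branching process, in which a vertex has a Poisson number of children of each other color, with mean at least $1.97\ln k$. Suppose each child is $j$-strong within its subtree with probability at least $0.95$. Then the parent fails to be $(j+1)$-strong with probability at most
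\[
k\Pr[\Po(1.87\ln k)<\ell]\le0.05 .
\]
By induction this holds up to depth $h$. Neighborhoods of two vertices are asymptotically independent, so by Chebyshev's inequality \whp\ each class has at least $0.9n/k$ good vertices. The edges at the $w_i$ are independent of the good set. Hence $\Pr[B]\le p^{s+1}+o(1)$, uniformly in $\sigma$.

Next we count the sequences $(b_i)$ that satisfy (\ref{eq:link}) with respect to $\sigma$. There are $2^s$ ways to choose an alternative for each edge. Each choice fixes at least $s/2$ of the colors, so there are at most $2^sk^{s/2+1}$ sequences.

Apply Lemma \ref{lem:harris}, with $A$ the event that the path lies in $G_{2t}$. Summing over $\sigma$ leaves the \emph{unconditional} probability $\Pr[A]\le(2t/n)^s$. Sum also over the at most $n^s$ paths, and use Lemma \ref{lem:apriori} for the remaining $\sigma$. The probability of a chain is at most
\[
(2t)^s\,2^sk^{s/2+1}p^{s+1}+o(1)=(4t\sqrt k\,p)^s\,kp+o(1).
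\]
Finally, $4t\sqrt k\,p\le1/2$ for all $t\ge t_0$.
\end{Proof}

Let $t_j=2^jt_0$. Choose $J\ge1$ with $ke^{-0.9t_J/k}\le\eps/2$, and put $T=t_J$ and $r_J=0$. For $j=J-1,\dots,0$ in turn, choose $s_j$ so that, for all $n$,
\[
\bigl(2^{-s_j}\,\E|B_{r_{j+1}+1}(v)|^2\bigr)^{1/2}\le\eps/(2J),
\]
and put $r_j=r_{j+1}+s_j+1$. Let $r=r_0$. None of these choices depends on $h$.

By symmetry, the expected number of vertices of $B_i(v)$ that start a chain equals $\E\bigl[|B_i(v)|\,{\bf 1}\{v\text{ starts one}\}\bigr]$. So Lemma \ref{lem:chain} and Cauchy--Schwarz show that, with probability at least $1-\eps-o(1)$:
\begin{itemize}
\item $\sigma^*$ is proper on $G_{t_0}$, and $v$ has no $T$-open point;
\item for each $j<J$, no $t_j$-chain of length $s_j$ starts in $B_{r_{j+1}+1}(v)$.
\end{itemize}
We show that $\sigma=\sigma^*$ then certifies $v$. It is admissible, since no coloring beats it. Let $\sigma'$ be admissible at $v$ and agree with $\sigma$ on the $h$-strong vertices of $B_{r+1}(v)$. We prove by induction on $j\le J$:
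\begin{quote}
$(*_j)$\quad Among the edges of $G_{t_j}$ touching $B_{r_j}(v)$, the colorings $\sigma$ and $\sigma'$ violate the same ones.
\end{quote}
For $j=0$ they violate none. Call $w$ \emph{moved} if $\sigma'_w\ne\sigma_w$. Under $(*_j)$, the point $(w,\sigma'_w)$ is $t_j$-open for each moved $w\in B_{r_j}(v)$. Otherwise an edge from $w$ to a strong vertex of color $\sigma'_w$ would be violated by $\sigma'$ alone. In particular, $(*_J)$ implies that $v$ is not moved, as required.

Assume $(*_j)$, and suppose that an edge $e$ contradicts $(*_{j+1})$. It has a moved endpoint $w\in B_{r_{j+1}+1}(v)$. Link two moved vertices $x,y$ if they are adjacent in $G_{t_{j+1}}$, and $\sigma'_x=\sigma_y$ or $\sigma'_y=\sigma_x$. Let $D$ be the component of $w$ under these links. A path of $s_j$ links from $w$ would stay in $B_{r_j}(v)$, and so would be a $t_j$-chain. Hence $D\subseteq B_{r_j}(v)\subseteq B_r(v)$.

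Exchange the values of $\sigma$ and $\sigma'$ on $D$, and consider an edge of $G_{t_{j+1}}$ touching $D$. There are two cases.
\begin{itemize}
\item Its other endpoint is in $D$ or is not moved. Then the two colorings exchange their behavior on this edge.
\item Its other endpoint is moved and outside $D$. Then the edge is not a link, so both new colorings satisfy it.
\end{itemize}
The exchange changes the behavior of at least one coloring on $e$. Take the earliest edge on which this happens. In either case, one of $\sigma,\sigma'$ violates that edge before the exchange and satisfies it afterwards. That coloring is beaten by its modification on $D$, contrary to admissibility. This proves $(*_{j+1})$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:rigid}}\label{sec:rigid}

In this section all edges belong to $\tG_{t_0}$ or to its lift.

\subsection{Separation}

Let two colorings agree on $xn$ vertices. An edge is violated by both with probability $1/k$ if they agree on both endpoints, with probability $1/(k(k-1))$ if they agree on neither, and never otherwise. So both are proper with probability at most
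\[
\exp\Bigl(-\frac{t_0n}{2k}\Bigl(2-x^2-\frac1{k-1}\Bigr)+O(1)\Bigr).
\]
There are at most $\binom n{xn}k^{(2-x)n}$ such pairs. With ${\cal H}$ the entropy function, the expected number of proper pairs is at most
\[
\exp\bigl(n\,[\,{\cal H}(x)-x(1-x)\ln k+3(\ln k)/k\,]+O(1)\bigr).
\]
The bracket is symmetric about $x=1/2$. We have ${\cal H}(x)\le x\ln(e/x)$. The convex function $\ln(e/x)-(1-x)\ln k$ is at most $-0.04\ln k$ at both $x=\eta$ and $x=1/2$. So on $[\eta,1-\eta]$ the bracket is at most $(3/k-0.04\eta)\ln k<0$. This proves the first item.

\subsection{The Discrepancy Property}

For a set $A$ of points, let $\Gamma(A)$ be the set of points with at least $\ell$ edges to $A$.

\begin{lemma}\label{lem:sparse}
\emph{Whp} $|\Gamma(A)|\le|A|/2$ for every set $A$ of at most $4\eta n$ points.
\end{lemma}
\begin{Proof}
We show that \whp\ every set $S$ of at most $k^{-0.9}n$ points spans at most $32|S|$ edges. This suffices. Otherwise take $B\subseteq\Gamma(A)$ with $|A|/2<|B|\le|A|$; then $A\cup B$ spans at least $128|B|>32|A\cup B|$ edges.

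First, \whp\ every set of $u\le k^{-1.2}n$ \emph{vertices} spans at most $10u$ edges. Indeed, a union bound gives failure probability at most
\[
\sum_{u\le k^{-1.2}n}\bigl[e(k\ln k)^{10}(u/n)^9\bigr]^u=o(1).
\]

Let $S$ have $m_v$ points at $v$, and let $V_j=\{v:m_v\ge j\}$, so that $\sum_{j\ge1}|V_j|=|S|$. An edge $uv$ gives at most $\min(m_u,m_v)$ edges of the lift inside $S$. This is the number of sets $V_j$ containing both $u$ and $v$.

Let $V^*$ be the set of \emph{heavy} vertices, those with $m_v>k^{0.4}$. Then $|V^*|\le k^{-1.3}n$. We claim that $V_j$ spans at most $20|V_j|$ edges with a heavy endpoint. This is clear if $V_j\subseteq V^*$ or $V^*=\emptyset$. Otherwise $V_j\supseteq V^*$. Cover $V_j\setminus V^*$ by at most $|V_j|/|V^*|$ sets of size at most $|V^*|$. Each of them spans, together with $V^*$, at most $20|V^*|$ edges. The claim follows, so edges with a heavy endpoint contribute at most $20|S|$.

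It remains to show that a set $S$ of $s\le k^{-0.9}n$ points without heavy vertices spans at most $12s$ edges. If $s\le k^{-1.2}n$, the sets $V_j$ give the bound $10s$. For larger $s$, let $Y_{uv}$ be the contribution of one edge $uv$ with a uniform label. Then $\E\binom{Y_{uv}}j\le(m_um_v/k)^j/j!$, and therefore
\[
\E\,k^{0.2Y_{uv}}\le\exp(k^{-0.8}m_um_v)\le1+2k^{-0.8}m_um_v .
\]
The total number $Y$ of spanned edges is compound Poisson, so $\E\,k^{0.2Y}\le\exp(t_0k^{-0.8}s^2/n)\le e^s$. There are at most $(ek^{2.2})^s$ sets of size $s$. The probability that one of them has $Y\ge12s$ is at most $(e^2k^{-0.2})^s$, and these bounds sum to $o(1)$.
\end{Proof}

Call a point outside $\sigma$ \emph{weak} for $\sigma$ if it has fewer than $2\ell$ edges to $\sigma$.

\begin{lemma}\label{lem:weak}
\emph{Whp} every proper coloring has at most $\eta n$ weak points.
\end{lemma}
\begin{Proof}
Fix $\sigma$ and a set $W$ of $s=\lceil\eta n\rceil$ points outside it. An edge that joins $W$ to $\sigma$ in the lift is not violated by $\sigma$. So the number of such edges is independent of the event that $\sigma$ is proper. By inclusion--exclusion, it is Poisson with mean at least
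\[
\frac{t_0}{2n}\Bigl(\frac{2(n-1)s}k-\frac{s^2}{k(k-1)}\Bigr)\ge1.99\,s\ln k .
\]
It is less than $2\ell s$ with probability at most $k^{-1.98s}$. There are at most $(ek/\eta)^s\le k^{1.96s}$ choices of $W$. The expected number of proper colorings is $k^ne^{-t_0(n-1)/(2k)}=O(k^{n/k})$. The product of these three bounds is $o(1)$.
\end{Proof}

\subsection{The Core Vertices}

Assume both lemmas, and fix a proper coloring $\sigma$. Write $\sigma|_U$ for its points over a vertex set $U$. Start with the set $U$ of vertices that carry weak points. As long as a vertex outside $U$ carries a point of $\Gamma(\sigma|_U)$, add it to $U$. After $\lfloor\eta n\rfloor+1$ additions we would have $|\Gamma(\sigma|_U)|>|U|/2$. So the procedure stops with $|U|\le2\eta n$.

Let $\sigma'\in\cC(\sigma)$, and let $D$ be the set of vertices outside $U$ where $\sigma'$ and $\sigma$ differ. For $w\in D$, the point $(w,\sigma'_w)$ has at least $2\ell$ edges to $\sigma$, and fewer than $\ell$ of them go to $\sigma|_U$. The others go to $\sigma|_D$, because $\sigma'$ is proper. Thus $|\Gamma(\sigma|_D)|\ge|D|$, which forces $D=\emptyset$.

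So all members of $\cC(\sigma)$ agree outside $U$. A point outside $\sigma$ that belongs to one of them has all its edges to $\sigma$ ending in $\sigma|_U$. It is therefore weak or in $\Gamma(\sigma|_U)$. There are at most $2\eta n$ such points.

Let $A_h$ be the set of points $(w,\sigma'_w)$ such that $\sigma'\in\cC(\sigma)$, the vertex $w$ is $h$-strong for $\sigma'$, and its color is not constant on $\cC(\sigma)$. We have just shown that $|A_0|\le4\eta n$.

Suppose $w$ is $(h+1)$-strong for $\sigma'\in\cC(\sigma)$, and that $\sigma''\in\cC(\sigma)$ has $\sigma''_w\ne\sigma'_w$. Then $(w,\sigma''_w)$ has at least $\ell$ edges to points $(u,\sigma'_u)$ with $u$ $h$-strong for $\sigma'$. As $\sigma''$ is proper, $\sigma''_u\ne\sigma'_u$ for each such $u$. Hence $(w,\sigma''_w)\in\Gamma(A_h)$.

It follows that if $A_{h+1}$ has one point over $w$, then $\Gamma(A_h)$ has at least one. If it has several, then all of them lie in $\Gamma(A_h)$. So $|A_{h+1}|\le|\Gamma(A_h)|\le|A_h|/2$, and $|U_h(\sigma)|\le|A_h|\le2^{-h}n$. \hfill$\blacksquare$

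\section{Proof of Proposition \ref{prop:few}}\label{sec:few}

The danger is that exponentially many clusters might die at once. We rule this out by showing that a smoothed count of clusters decreases at a bounded rate.

A \emph{ban} $(u,c)$ is the constraint $\sigma_u\ne c$. An \emph{instance} is a collection of labeled edges and bans. Fix $y>0$, and give a coloring that violates $j$ constraints the weight $e^{-yj}$. For an integer $A$, let $Z_A$ be the largest total weight of a family of colorings in which any two agree on at most $A$ vertices. Put $f_A=\max(\ln Z_A,0)$. Then $0\le f_A\le n\ln k$, and a new constraint lowers $f_A$ by an amount in $[0,y]$, which we call its \emph{drop}.

\begin{lemma}\label{lem:particles}
Fix an instance on $n-1$ vertices and $A\le2\eta n$. Let $(u_i,\pi_i)$, $1\le i\le D$, be independent uniform vertices and permutations. Separately for each color $c$, add the bans $(u_i,\pi_i(c))$ one by one, and let $z_i^c$ be the drop of $f_A$ at step $i$. Let $X$ be the second smallest of the $k$ numbers $\max_iz_i^c$. Then
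\[
\E X\le\ln k+2^{4-k}e^{60\eta D}\sum_{i,c}\E z_i^c .
\]
\end{lemma}
\begin{Proof}
Fix $x\ge\ln k$, and call a ban \emph{fatal} for an instance if its drop exceeds $x$. If $f_A\le\ln k$, no ban is fatal. Otherwise let $\mu$ be the weights of an optimal family, normalized to a probability measure. Its atoms are at most $1/k$. A fatal ban $(u,c)$ must have $\mu(\sigma_u=c)>1/2$, so each vertex carries at most one. Moreover, $\sum_{u,c}\mu(\sigma_u=c)^2$ is the expected agreement of two samples, which is at most $A+n/k$. Hence, for \emph{every} instance, a uniform ban is fatal with probability at most $10\eta/k$.

Say that color $c$ \emph{dies} at the first step $i$ with $z_i^c>x$, and let $K_i$ colors die at step $i$. Condition on the past, on $u_i$ and on $\pi_i(c)$. Each other color $c'$ has at most one fatal value of $\pi_i(c')$. So $j$ given other colors all die now with probability at most $(k-1-j)!/(k-1)!$. Summing over subsets of the other colors gives
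\[
\E\bigl[2^{K_i}{\bf 1}\{c\text{ dies at }i\}\mid\text{past}\bigr]\le2e\Pr[c\text{ dies at }i\mid\text{past}].
\]
Summing over $c$, we get $\E[2^{K_i}\mid\text{past}]\le1+20e\eta\le e^{60\eta}$.

If $X>x$, then at least $k-1$ colors die. Decomposing according to the first death,
\[
\Pr[X>x]\le2^{1-k}\,\E\Bigl[2^{\sum_iK_i}{\bf 1}\{\text{some color dies}\}\Bigr]\le2^{1-k}\cdot2e\cdot e^{60\eta D}\sum_{i,c}\Pr[z_i^c>x].
\]
Integrate over $x\ge\ln k$.
\end{Proof}

For instances on $n$ vertices, let $f$ be the average of $f_A$ over the integers $A\in[\eta n,2\eta n]$. Let $I_{n,t,j}$ be $\tG_t$ together with $j$ independent uniform bans. Define
\[
a_j=\limsup_{n\to\infty}\ \sup_{t\le3k\ln k}\E\bigl[f(I_{n,t,j})-f(I_{n,t,j+1})\bigr],\qquad a=\sup_ja_j\le y .
\]
We claim that $a\le C$, \emph{independently of $y$}.

Let $I=I_{n,t,j}$, and let the new ban be $(u,c_0)$. With probability $1-o(1)$ no earlier ban is at $u$. Then $I'=I-u$ is distributed as $I_{n-1,t',j}$, where $t'=t(n-1)/n$. The vertex $u$ has $D\sim\Po(t')$ edges, with independent uniform endpoints and labels. Giving $u$ color $c$ turns these edges into bans $(u_i,\pi_i(c))$.

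Restricting a family to $V-u$ gives $f_A(I)\le f_A(I')$. Conversely, a family on $V-u$ with agreements at most $A-1$ extends by any fixed color $c\ne c_0$ at $u$. Define $X$ as in Lemma \ref{lem:particles}, for $I'$ and $A-1$. Some $c\ne c_0$ has all its drops at most $X$. So the drop of $f_A$ caused by the new ban is at most
\begin{equation}\label{eq:drop}
f_A(I')-f_{A-1}(I')+DX .
\end{equation}

Average over $A$. The differences telescope, and contribute at most $2(\ln k)/\eta$. For each fixed $c$ the bans $(u_i,\pi_i(c))$ are independent and uniform. So the average of $\E z_i^c$ is at most $a_{j+i-1}+o(1)$; the range of $A-1$ differs from the range for $n-1$ vertices in only $O(1)$ values. All drops are at most $y$, so we may pass to the limit inside the expectation over $D$. With $D\sim\Po(3k\ln k)$, Lemma \ref{lem:particles} gives
\[
a_j\le C+a\cdot\E\bigl[kD^2\,2^{4-k}e^{60\eta D}\bigr].
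\]
Since $\eta k\ln k=o(k)$ as $k\to\infty$, the last expectation is $2^{-k+o(k)}\le1/2$. Thus $a\le C+a/2$, proving the claim.

The bound (\ref{eq:drop}) also applies to a new random edge at $u$, with $j=0$ and with $D+1$ in place of $D$. So for large $n$ the expected drop of $f$ caused by a new edge is at most $C$, uniformly in $t\le3k\ln k$ and with $C$ independent of $y$. Edges arrive at total rate less than $n$. Hence, for $\max(0,d^*-\eps)\le t\le d^*+\eps$,
\[
\E f(\tG_t)\le\E f(\tG_{d^*+\eps})+C\eps n .
\]
\emph{Whp} $m(\tG_{d^*+\eps})\ge cn$ for some $c>0$. Choose $y>(\ln k)/c$. Then \whp\ $f(\tG_{d^*+\eps})=0$, so its expectation is $o(n)$. Finally, $\ln\max(N_t,1)\le f(\tG_t)$, and $N_t$ is nonincreasing in $t$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:thr}}\label{sec:thr}

Fix $d$ with $t<d<d^*$. We first show that $\E\,m(G_d)=o(n)$, and then remove the remaining violations by lowering the density.

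\subsection{Removing the Twists}

\begin{lemma}\label{lem:untwist}
$\displaystyle\limsup_{n\to\infty}\E\,m(G_d)/n\le\liminf_{n\to\infty}\E\,m(\tG_d)/n$.
\end{lemma}
\begin{Proof}
Allow loops, which changes these expectations by $O(1)$. There are then $\Po(dn/2)$ edges with independent uniform endpoints. Let each edge be \emph{twisted} (uniform label) with probability $\lambda$, and \emph{plain} (identity label) otherwise. Give every edge the penalty $\beta>0$. Let $Z$ be the sum, over all colorings, of $\exp(-\text{total penalty of violated edges})$. Put $\Phi_n(\lambda)=n^{-1}\E\ln Z$ and $b=1-e^{-\beta}$.

Adding an edge changes $\ln Z$ by
\[
L(\beta,x)=\ln(1-bx)=-\sum_{j\ge1}b^jx^j/j,
\]
where $x$ is the probability that the edge is violated under the current Gibbs measure $\mu$. To compare two laws for the edges, we replace the edges one at a time. So it suffices to compare $\E L$ for an arbitrary $\mu$.

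Draw $j$ independent samples from $\mu$. Let $q_W$ be the law of their $j$ colors at a uniform vertex of $W$, and let $\bar q_W$ be its average under $S_k$. A random edge inside $W$ has $\E x^j=\E\|q_W\|_2^2$ if it is plain, and $\E x^j=\E\|\bar q_W\|_2^2$ if it is twisted. Convexity of the squared norm has two consequences.
\begin{itemize}
\item $\Delta_j=\E\|q_V\|_2^2-\E\|\bar q_V\|_2^2\ge0$.
\item Partition $V$ into blocks. For either kind of edge, $\E L$ is at least as large for a random edge of $V$ as for a random edge inside a block chosen proportionally to its size.
\end{itemize}

Fix $N$ and $\delta\in(0,1)$. Partition $V$ into blocks of size $N$ and at most one smaller block. Place all edges inside blocks, so that $\E\ln Z=n\Phi_N(\lambda)+O(N)$. We now make four changes.

(i) Spread the twisted edges over $V$. This does not decrease $\E\ln Z$.

(ii) Change the penalty of each twisted edge with label $\pi$ to $\beta+\delta\xi(\pi)$, where $\xi(\pi)={\bf 1}\{\pi={\rm id}\}-1/k!$. The function $\ln Z$ is convex in $\delta$. Its derivative at $0$ is $-\sum_e\xi(\pi_e)\mu(e\text{ is violated})$, summed over twisted edges. At $\delta=0$, renaming the colors by one permutation per block preserves the law of the instance and all violation probabilities. A uniform such renaming makes the label of any given edge between two blocks uniform, so the term of that edge has mean zero. The expected number of other twisted edges is $O(N)$. Thus $\E\ln Z$ decreases by at most $O(N)$.

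(iii) Spread the plain edges over $V$. This does not decrease $\E\ln Z$.

(iv) Restore the penalty $\beta$, and replace $\lambda$ by $\lambda'=(1-\kappa\delta)\lambda$, where $\kappa=(1-b)/k!$. We have
\[
\partial_\beta L=-(1-b)\sum_{j\ge1}b^{j-1}x^j,\qquad 0\le\partial_\beta^2L\le1/4 .
\]
So restoring the penalty raises $\E L$ by at least $\lambda\kappa\delta\sum_jb^{j-1}\Delta_j-\delta^2/8$. Passing to $\lambda'$ lowers it by $\lambda\kappa\delta\sum_jb^j\Delta_j/j$. As $\Delta_j\ge0$, the net loss is at most $\delta^2/8$ per edge.

Letting $n\to\infty$ and then $N\to\infty$, we obtain
\[
\liminf_n\Phi_n\bigl((1-\kappa\delta)\lambda\bigr)\ge\limsup_N\Phi_N(\lambda)-d\delta^2 .
\]
Iterate this $\lceil\delta^{-3/2}\rceil$ times, starting from $\lambda=1$. As $\delta\to0$, both the final $\lambda$ and the total loss tend to $0$. Since $|\Phi_n(\lambda)-\Phi_n(0)|\le\lambda\beta d$, we get $\liminf\Phi_n(0)\ge\limsup\Phi_n(1)$. Finally, $-\beta m\le\ln Z\le n\ln k-\beta m$. Divide by $\beta$ and let $\beta\to\infty$.
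\end{Proof}

\subsection{Removing the Last Violations}

We need a lemma about monotone families. Let $W_j$ denote a multiset of $j$ independent uniform vertices.

\begin{lemma}\label{lem:boost}
Let $\cK$ be a family of multisets that is closed under adding elements, and let $L,D\ge1$. If $\Pr[Q+W_L\notin\cK]\ge1/4$ for every multiset $Q$ with $|Q|<s$, then $\Pr[W_D\in\cK]\le(5D^2/L)^s$.
\end{lemma}
\begin{Proof}
We use induction on $s$, the case $s=0$ being trivial. Put $z=5D^2/L$ and $p=\Pr[W_D\in\cK]$. We may assume $z<1$ and $p>0$. If $|Q|=i\ge1$, induction applied to $\{Q':Q+Q'\in\cK\}$ gives $\Pr[Q+W_D\in\cK]\le z^{\max(s-i,0)}$.

Let $Y$ count the sets of $D$ positions in $W_L$ whose entries form a member of $\cK$. Two random sets of $D$ positions share $i$ positions with probability at most $(z/5)^i$. By Chebyshev's inequality,
\[
\frac14\le\Pr[Y=0]\le\frac1p\sum_{i\ge1}(z/5)^iz^{\max(s-i,0)}\le\frac{z^s}{4p}.
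\]
Hence $p\le z^s$.
\end{Proof}

A \emph{partial coloring} may leave vertices uncolored, and edges at such vertices are satisfied. Fix a vertex $v$, and a set $\cS$ of partial colorings of $V-v$ that is invariant under permuting the colors. A multiset of vertices \emph{blocks} $\cS$ if every member of $\cS$ gives color $1$ to one of them. Let $b(\cS)$ be the probability that the neighbors of $v$ in $G_d$ block $\cS$. We say that $\cS$ \emph{survives} some constraints if one of its members satisfies them all.

\begin{lemma}\label{lem:replace}
Let $1\le x\le dn$. Suppose that $\cS$ survives the edges arriving in $V-v$ during a period of length $x/n$ with probability more than $1/2$. Then $b(\cS)\le Cx^{-3/2}$.
\end{lemma}
\begin{Proof}
Let $|Q|\le2$, and let $\cS_Q$ consist of the members of $\cS$ that avoid color $1$ on $Q$. As $k\ge3$, every member of $\cS$ has a permuted copy in $\cS_Q$. So $\cS_Q$ also survives with probability more than $1/2$.

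Split the period into $L$ equal parts. We replace them, one at a time, by bans $(u,1)$ with $u$ uniform in $V-v$. Condition on everything except the part being replaced, and suppose some members of $\cS_Q$ remain. Let $\phi$ be the fraction of vertices that have color $1$ in all of them. The ban destroys them all with probability $\phi$. If $\phi(n-1)\ge2$, the edges of the part do so with probability at least $1-e^{-w\phi^2/16}$, where $w=x/L$.

The first probability exceeds the second by at most $C/w$. Indeed, if $32/w\le\phi\le1/2$, use $1-e^{-2\phi}\ge\phi$. If $\phi>1/2$, the excess is at most $e^{-w/64}$. In the remaining cases $\phi\le C/w$, since $w\le dn$.

The total loss is at most $CL^2/x$, which is at most $1/4$ for $L=\lfloor c\sqrt x\rfloor$ and small $c=c(k)$. So $Q+W_L$ fails to block $\cS$ with probability at least $1/4$. Apply Lemma \ref{lem:boost} with $s=3$, and average over the Poisson degree of $v$. If $L=0$, then $x$ is bounded and the claim is trivial.
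\end{Proof}

Let $\del(G)\le m(G)$ be the least number of uncolored vertices in a proper partial coloring of $G$. For $j\ge1$, let $\tau_j$ be the first time $t$ with $\del(G_t)\ge j$, capped at $d$. Define $\tau_j^v$ in the same way for $G_t-v$. We claim that, for $1\le x\le dn$,
\begin{equation}\label{eq:tail}
\Pr[\tau^v_j-\tau_j>x/n]\le Cx^{-3/2}.
\end{equation}

Let $\cS_t$ be the set of proper partial colorings of $G_t-v$ with fewer than $j$ uncolored vertices. On the event in (\ref{eq:tail}), the neighbors of $v$ block $\cS_{\tau_j}$, and hence also its subset $\cS_{\tau_j^v-x/n}$. These neighbors are independent of the process on $V-v$. So the probability is at most $\E\,\xi$, where $\xi=b(\cS_{\tau_j^v-x/n})$ if $\tau^v_j>x/n$, and $\xi=0$ otherwise.

If $\xi>p$, then $\cS_t$ stays nonempty for time $x/n$ after the first moment at which $b(\cS_t)>p$. The function $b(\cS_t)$ is nondecreasing. By Lemma \ref{lem:replace}, from that moment on each period of length $(C/p)^{2/3}/n$ empties $\cS_t$ with probability at least $1/2$. Hence $\Pr[\xi>p]\le2^{1-x(p/C)^{2/3}}$. Integrating over $p\in(0,1)$ proves (\ref{eq:tail}).

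Now suppose $\tau_{j+1}-\tau_j>x/n$. Choose a time $t'$ strictly between $\tau_j+x/n$ and $\tau_{j+1}$, and an optimal partial coloring of $G_{t'}$. It has exactly $j$ uncolored vertices, and each such vertex $v$ has $\tau_j^v\ge t'$. By (\ref{eq:tail}) and Markov's inequality,
\[
\Pr[\tau_{j+1}-\tau_j>x/n]\le C(n/j)x^{-3/2},\qquad\text{so}\qquad\E[\tau_{j+1}-\tau_j]\le Cn^{-1/3}j^{-2/3}.
\]
Fix $\delta>0$. By Lemma \ref{lem:untwist}, $\E\,m(G_d)=o(n)$, so \whp\ $\tau_{\lceil\delta n\rceil}=d$. Summing over $j$ gives $\E[d-\tau_1]\le C\delta^{1/3}+o(1)$. As $\delta$ is arbitrary, \whp\ $\tau_1>t$. That is, $G_t$ is \whp\ $k$-colorable. \hfill$\blacksquare$

\section{Discussion}\label{sec:disc}

The main remaining problem is to prove Theorem \ref{thm:main} for all $k\ge3$. Lemmas \ref{lem:harris} and \ref{lem:twist} and the proof of Proposition \ref{prop:thr} do not need $k$ to be large. The other three propositions do. In particular, Lemma \ref{lem:chain} requires the planted graph to have a large core already below the colorability threshold. For small $k$ one would have to exclude, by other means, a second discontinuous transition among the vertices left unfrozen by the first.

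Our argument gives no rate of convergence. It is natural to ask whether the parts have size $n/k+O(\sqrt n)$.

Finally, the proof of Lemma \ref{lem:harris} uses nothing about colorings. It applies equally to the satisfiable process of \cite{KSV}: given its final assignment, the accepted clauses dominate a planted formula at every density. This may be useful for other processes that are constrained to keep a solution.

\end{document}
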